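\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Achieving Marton's Region at the Optimal Order of Block Length Using Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper presents efficient codes that approach Marton's region for the $2$-user discrete memoryless broadcast channel at the speed of random codes. Common and private messages and arbitrary finite alphabets are allowed. At gap $\delta$ from the region, and for every block length $N\ge C\delta^{-2}\log\log(1/\delta)$, the codes have error probability $\exp(-\delta^2N/C)$ and encoding and decoding complexity $N\,\mathrm{poly}(1/\delta)$. The order $\delta^2$ of the exponent is optimal. The result holds unless an auxiliary variable gives the two receivers the same positive mutual information while one receiver is more capable than the other. In that case we obtain the order $\delta^3$.

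The work strengthens a theorem of Mondelli, Hassani, Sason, and Urbanke. Its main tool is a polarization step whose outputs can be processed several at a time, so that the rate losses of successive levels form a convergent series. Chains of geometrically shrinking blocks then remove the rate loss of the usual chaining construction.
\end{abstract}

\section{Introduction}

Polar codes \cite{Ari09} achieve the capacity of binary-input symmetric channels with complexity $O(N\log N)$, and their block length $N$ is polynomial in the inverse of the gap $\delta$ to capacity \cite{GX15,HAU14}. Large kernels bring it down to $\delta^{-2-\alpha}$ for any fixed $\alpha>0$ \cite{GRY}. They also give error probability $\exp(-N^{\pi})$ at gap $N^{-\rho}$ on every discrete memoryless channel, whenever $\pi+2\rho<1$ \cite{WD}. Wang \cite{Wang} extends this tradeoff to distributed compression and anticipates it for broadcast channels.

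For the discrete memoryless broadcast channel (DM-BC), Goela, Abbe, and Gastpar \cite{GAG} gave polar versions of superposition coding and binning under degradedness assumptions. Mondelli, Hassani, Sason, and Urbanke \cite{MHSU} removed these assumptions and achieved the Marton--Gelfand--Pinsker (MGP) region with binary auxiliary variables. They chain $k$ blocks at a rate loss of order $1/k$, which multiplies the block length by about $1/\delta$. Related constructions appear in \cite{CB16,Lego}.

In this paper we achieve the MGP region with error probability $\exp(-\Omega(\delta^2N))$ and complexity $N\,\mathrm{poly}(1/\delta)$ (Theorem~\ref{th:main}). Thus error probability $\varepsilon$ is reached at block length
\[
N=O\bigl(\delta^{-2}\log(1/\varepsilon)\bigr)\qquad\text{for all }\varepsilon\le 1/\log(1/\delta),
\]
and no code can do better in general. At a fixed rate, the complexity is linear in $N$ and the error probability is exponentially small. The auxiliary alphabets are arbitrary. The theorem therefore applies also to the multi-letter versions of Marton's region, which can be strictly larger than the single-letter one \cite{HLL}.

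The key point is the following. Coding $n$ independent copies of an unpolarized bit costs about $\sqrt n$ bits. A good kernel of size $m$ replaces this problem by about $\sqrt m$ problems of length $n/m$, so each level of polarization can multiply the total cost by a constant. We build a kernel whose unpolarized outputs come in sets of up to $w$ nearly independent bits. Each set is pooled into one problem of length up to $wn/m$. Pooling has a one-time cost of $O(\sqrt n)$ bits, and it divides all later costs by about $\sqrt w$.

Several ingredients come from earlier work. Random kernels are used in \cite{GRY,WD}. Staircases, and chains that two receivers decode in opposite directions, are due to Hassani and Urbanke \cite{HU} and were brought to broadcasting in \cite{MHSU}. Shaping by successive sampling follows \cite{HY13}. Shapers are combined with Slepian--Wolf codes on geometrically shrinking blocks in \cite{MW}, in a setting with feedback, and in a block-Markov manner in \cite{BM11}. Marton codes are assembled from black boxes in \cite{Lego}.

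The result has three limitations. For the \emph{critical} distributions of Definition~\ref{def:crit} we obtain only $\delta^3$ in place of $\delta^2$. For constant $\varepsilon$, our block length exceeds the optimal order by a factor $\log\log(1/\delta)$. Finally, the polynomial in $1/\delta$ has a large degree, so at the shortest block lengths the complexity is polynomial and not quasi-linear. Complexity counts arithmetic operations on real numbers and look-ups in precomputed tables, whose size obeys the same bound. The codes are obtained by random choice.

Section~\ref{sec:regions} recalls the rate region and reduces it to a few rate triples. Section~\ref{sec:prim} constructs two primitives, for compression and for shaping. Section~\ref{sec:sup} treats the layer that both receivers decode. Section~\ref{sec:marton} proves the main theorem, and Section~\ref{sec:concl} concludes.

\section{Achievable Rate Regions}\label{sec:regions}

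\subsection{Information-Theoretic Schemes}

Fix a DM-BC $p_{Y_1,Y_2|X}$, auxiliary variables $(V,V_1,V_2)$, and a function $X=\phi(V,V_1,V_2)$. All alphabets are finite, and $\log$ is to base $2$. Put
\[
a_l=I(V;Y_l),\qquad b_l=I(V_l;Y_l|V),\qquad \kappa=I(V_1;V_2|V).
\]
The MGP region \cite{M79,GP80} consists of the nonnegative triples of a common rate $R_0$ and private rates $R_1,R_2$ with
\begin{equation}\label{eq:mgp}
\begin{split}
R_0&\le\min(a_1,a_2),\\
R_0+R_l&\le a_l+b_l\qquad(l=1,2),\\
R_0+R_1+R_2&\le\min(a_1,a_2)+b_1+b_2-\kappa .
\end{split}
\end{equation}
Marton's region is the case $R_0=0$, and the binning region is the case of constant $V$.

Suppose that $p_{Y_1|X}$ has capacity $C_1$ and positive dispersion. The triple $(0,C_1,0)$ lies in \eqref{eq:mgp} for $V_1=X$ and constant $V,V_2$. By the moderate deviations converse \cite{AW14}, codes with $R_1\ge C_1-\delta$ have error probability at least $\exp(-O(\delta^2N))$ as $\delta\to0$ and $\delta^2N\to\infty$. Hence no theorem about the whole region can have an exponent of larger order than $\delta^2$.

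\subsection{Polar Constructions}

\begin{theorem}[Polar Codes for MGP Region \cite{MHSU}]\label{th:old}
If $V,V_1,V_2$ are binary, every triple that satisfies \eqref{eq:mgp} strictly is achieved by polar codes with complexity $\Theta(N\log N)$ and error probability $O(2^{-N^\beta})$, for any $\beta<1/2$.
\end{theorem}

\subsection{Comparison of the Two Receivers}

One channel is \emph{more capable} than another if its mutual information is at least as large for every input distribution.

\begin{definition}\label{def:crit}
A function $W$ of $(V,V_1,V_2)$ is \emph{critical} if $I(W;Y_1)=I(W;Y_2)>0$ and one of the channels $p_{Y_1|W}$, $p_{Y_2|W}$, defined on the support of $W$, is more capable than the other.
\end{definition}

Equal mutual informations alone do not make $W$ critical. For example, a uniform bit seen through a Z-channel and through its mirror image is not critical. A uniform bit seen through a binary symmetric channel and a binary erasure channel of the same positive capacity is critical. A constant is never critical.

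\subsection{Equivalent Description of the Region}

By symmetry, assume that $d:=a_2-a_1\ge0$.

\begin{proposition}\label{prop:corners}
Every triple in \eqref{eq:mgp} is obtained by time-sharing, lowering rates, and converting common rate into private rate, from
\[
\mathbf r_1=(a_1,\ b_1,\ (b_2-\kappa)^+)
\]
and one further triple, namely
\begin{align*}
\mathbf r_2&=(a_1,\ b_1-\kappa-d,\ d+b_2)&&\text{if }b_1-\kappa>d,\\
\mathbf r_3&=(a_1,\ 0,\ (b_1+b_2-\kappa)^+)&&\text{otherwise.}
\end{align*}
If $R_0=0$, then $\mathbf r_3$ may be replaced by $(0,0,a_2+b_2)$.
\end{proposition}

\begin{IEEEproof}
Let $u=a_1-R_0$. If $R_1+R_2\le u$, then $(a_1,0,0)$ suffices. Otherwise, \eqref{eq:mgp} gives $(R_1-b_1)^++(R_2-d-b_2)^+\le u$. So we can write $u=u_1+u_2$ with $u_l\ge0$ such that the numbers $x_l=R_l-u_l$ are nonnegative and satisfy
\[
x_1\le b_1,\qquad x_2\le d+b_2,\qquad x_1+x_2\le(b_1+b_2-\kappa)^+ .
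\]
The two dominant corners of this polygon are dominated by the private rates of $\mathbf r_1$ and of $\mathbf r_2$ or $\mathbf r_3$. If $R_0=0$ and $b_1-\kappa\le d$, then $R_1\le a_1+b_1$ and $R_1+R_2\le a_1+b_1+b_2-\kappa\le a_2+b_2$. This gives the last claim.
\end{IEEEproof}

\section{Polar Coding Primitives}\label{sec:prim}

\emph{Notation:} A \emph{source} is a pair $(U,q)$, where $q$ is a random distribution on $\F_2^b$ and $U\sim q$. We think of $q$ as the posterior of $U$ given side information. The entropy of the source is $H=\E H(q)$. For a binary source, $p=\min(q(0),q(1))$ is the \emph{crossover}, and
\[
Z=\E\,2\sqrt{p(1-p)},\qquad B=\E(1-2p),\qquad v=\min(Z,B).
\]
The binary entropy function $h$ satisfies $h(p)\le2\sqrt{p(1-p)}$ and $1-h(p)\le(1-2p)^2$. Distance between distributions is total variation. In this section $C$ and $c$ denote positive absolute constants. All parties share randomness, which is fixed in Section~\ref{sec:marton}.

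\subsection{Compression and Shaping}

{\bf Problem Statement.} Consider $n$ independent copies $(U^n,q^n)$ of a source.

A \emph{compressor} maps $U^n$ to a \emph{hash} of $\ell$ bits, from which a decoder that knows $q^n$ estimates $U^n$. It fails if the estimate is wrong. Its \emph{loss} is $\ell-nH$.

A \emph{shaper} receives $q^n$ and a uniform message of $k$ bits. It either fails, or outputs a sequence $U^n$ and a \emph{patch} of $\ell'$ bits. A reader recovers the message from $U^n$ and the patch, without knowing $q^n$. The loss is $\max(nH-k,\ell')$. The shaper has \emph{factor} $\Gamma$ if, on average over the message and the shared randomness,
\begin{equation}\label{eq:factor}
\PP(\text{no failure},\,U^n=u^n\mid q^n)\le\Gamma\prod_i q_i(u_i)\qquad\text{for all }q^n,u^n .
\end{equation}

\begin{theorem}[Primitives]\label{th:prim}
Let $t\ge1$, and suppose that $L:=\lceil\log(n/t)\rceil\le e^t$. Every source has a compressor and a shaper with loss $O(\sqrt{nt})$, failure probability at most $e^{-t}$, and complexity $O(n)(1+n/t)^{C}$. The shaper has factor at most $\exp(t^2/n)$. The implied constants depend only on $b$.
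\end{theorem}

The proof occupies the rest of this section. If $L$ is bounded above, the compressor stores $U^n$ and the shaper samples $U^n$ with $k=0$. So we assume that $L$ is large.

{\bf Design of the Scheme.} Both codes are recursive. A \emph{step} cuts the sequence into groups and applies to each group a list of linear forms over $\F_2$, called \emph{rows}, which together determine the group. The rows are partitioned into an ordered list of \emph{cells}. The values of one cell in all the groups form a \emph{child} problem. The compressor concatenates the hashes of the children, and the decoder recovers the children in order. The shaper generates the children in order from independent messages. Different children use independent randomness. Symbols left over from the grouping are stored, or sampled, directly.

A step is \emph{exact} if each child is given its true posterior, conditioned on the earlier cells and on the choice of the rows. Random rows are drawn independently for each group. Each child is then an i.i.d.\ source, and the total entropy is conserved.

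Splitting $U$ into its $b$ bits is an exact step, so we start from binary sources. Ar{\i}kan's step $(U_1+U_2,U_2)$ is exact as well. Its two children satisfy
\begin{equation}\label{eq:arikan}
Z^-\le2Z,\qquad Z^+=Z^2,\qquad B^-=B^2,\qquad B^+\le2B .
\end{equation}
The first two relations are in \cite{Ar10}. The last two hold because, with $\beta_i=1-2p_i$, we have $B^-=\E\beta_1\beta_2$ and $B^+=\E\max(\beta_1,\beta_2)$.

The main step consists of a dyadic kernel followed by a staircase kernel. Its parameters depend on large absolute integer constants $z_0,z_1,s,C_0$, chosen in this order:
\begin{equation}\label{eq:param}
w=z_1s,\qquad \lambda=20(w+2)L,\qquad \nu=2^{-3L},\qquad \tau=2^{-\lambda/6},\qquad m_1=s^2\lambda^2 .
\end{equation}
Let $m_0$ be the least power of $2$ with $\sqrt{m_0}\ge C_0s^2\lambda$, and let $T=\lceil2z_0\sqrt{m_0}\rceil$. Then $T=O(L)$, $m_1/T\le\lambda/C_0$, and $4\tau\le\nu^{w+2}$.

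\subsection{Random Linear Forms}

Let $X$ have an arbitrary distribution $\pi$ on $\F_2^m$, and put $\imath=-\log\pi(X)$. The first lemma is standard; part (a) is the leftover hash lemma \cite{ILL}.

\begin{lemma}\label{lem:hash}
Let $G$ be a uniformly random $k\times m$ matrix, let $f$ be any function with $r$-bit values, and let $x\ge0$. The following hold on average over $G$.

(a) The distance between $(f(X),GX)$ and $f(X)$ followed by $k$ independent uniform bits is at most $\PP(\imath<r+k+x)+2^{-x/2}$.

(b) The best estimate of $X$ from $GX$ errs with probability at most $\PP(\imath>k-x)+2^{-x}$.
\end{lemma}

\begin{IEEEproof}
Two distinct vectors collide under $G$ with probability $2^{-k}$. For (a), discard the atoms of mass above $2^{-r-k-x}$. By Cauchy--Schwarz, the others contribute at most $(2^{r+k}\sum\pi^2)^{1/2}\le2^{-x/2}$. For (b), search among the at most $2^{k-x}$ atoms of mass at least $2^{x-k}$.
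\end{IEEEproof}

We measure how far a bit is from being either known or uniform by
\[
\sigma(p)=\sqrt p\quad(p\le1/4),\qquad \sigma(p)=(1-2p)^{3/2}\quad(p>1/4).
\]
Successive random forms pass from uniform to known almost at once, whatever $\pi$ is.

\begin{lemma}\label{lem:soft}
Reveal independent uniformly random linear forms of $X$ one at a time. Let $p_a$ be the crossover of the $a$-th value, given the forms and the earlier values. Then
\[
\sum_a\E\,\sigma(p_a)\le C,\qquad \sum_a\E\,|h(p_{a+1})-h(p_a)|\le C .
\]
\end{lemma}

\begin{IEEEproof}
Let $\pi_a$ be the posterior before the $a$-th form. Put $\omega_a=\pi_a(X)$, $\rho_a=1/\omega_a-1$, and $\psi_a=\min(\omega_a,1-\omega_a)^{1/2}$. The sequence $\rho_a$ is nonincreasing. Each competitor of $X$ survives a form with probability $1/2$, so the mean of $\rho_{a+1}$ given $X$ and the past is $\rho_a/2$. By Markov's inequality, $\rho_{a+1}\le\frac34\rho_a$ with conditional probability at least $1/3$. Hence $\rho_a$ spends an expected time of at most $3$ in each interval $((3/4)^{i+1},(3/4)^i]$, $i\in\mathbb Z$. Since $\psi_a^2\le\min(\rho_a,1/\rho_a)$, we get $\sum_a\E\psi_a\le C$.

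It now suffices to show that, given $\pi_a$, both $\E\sigma(p_a)$ and $\E|h(p_a)-\mathbf 1\{\omega_a\le1/2\}|$ are at most $C\,\E\psi_a$, because the indicator changes at most once. Note that $\sigma(p)\le2\min(\sqrt p,(1-2p)^{3/2})$.

If all atoms of $\pi_a$ have mass at most $1/2$, the indicator equals $1$, and orthogonality of characters gives
\[
\E(1-2p_a)^{3/2}\le\Bigl(\sum_x\pi_a(x)^2\Bigr)^{3/4}\le\sum_x\pi_a(x)^{3/2}=\E\psi_a .
\]
Otherwise some atom has mass $M>1/2$. Then $p_a\le1-M$, the indicator equals $1$ with probability $1-M$, and $\E\psi_a\ge\frac12\sqrt{1-M}$. The two bounds follow in both cases.
\end{IEEEproof}

\begin{lemma}\label{lem:infer}
Let $\pi$ be a product distribution on $\F_2^{m_1}$ whose crossovers satisfy $\sum_i\sigma(p_i)\le\lambda$. Given the values of $O(m_1)$ linear forms, the conditional probability that a further form equals $1$ can be estimated with mean absolute error at most $2^{1-\lambda}$ in time $2^{O(\lambda)}$.
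\end{lemma}

\begin{IEEEproof}
Translate so that $0$ is the most likely vector, and let $\theta=2^{-16\lambda}$. On the coordinates with $p_i\le1/4$, keep the patterns of probability at least $\theta$. There are at most $1/\theta$ of them, and the omitted mass is at most $\sqrt\theta\prod_i(1+\sqrt{p_i})\le\sqrt\theta e^\lambda$.

On the other coordinates, the density with respect to the uniform distribution has Fourier coefficients $\beta_S=\prod_{i\in S}(1-2p_i)$, and $\sum_S\beta_S^{3/2}\le e^\lambda$. Keep those with $\beta_S\ge\theta$. There are at most $\theta^{-3/2}e^\lambda$ of them, and the omitted part has squared $L^2$ norm at most $\sqrt\theta e^\lambda$.

Both retained families are closed under taking subsets, so they can be listed in time $2^{O(\lambda)}$. Their product is a signed measure $\tilde\pi$ with $\|\tilde\pi-\pi\|_1\le2^{-\lambda}$. The mass that $\tilde\pi$ gives to an affine subspace is computed term by term by Gaussian elimination.

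Let $\alpha/\gamma$ be the desired conditional probability, written as a ratio of masses under $\pi$. Let $r$ be the corresponding ratio $\tilde\alpha/\tilde\gamma$ clipped to $[0,1]$, with $r=1/2$ if $\tilde\gamma\le0$. In all cases $|\gamma r-\alpha|\le|\alpha-\tilde\alpha|+|\gamma-\tilde\gamma|$. Summing over the values of the given forms proves the claim.
\end{IEEEproof}

\subsection{The Dyadic Kernel}

The first kernel concentrates the unpolarized part of $m_0=\Theta(L^2)$ bits in one symbol of $T=O(L)$ bits.

\begin{lemma}\label{lem:dyadic}
For $z_0$ large enough, every binary source admits an exact step on groups of $m_0$ bits, with $L^{O(1)}$ rows and posteriors computable in time $2^{O(L)}$, of the following form. One cell, the \emph{wide symbol}, consists of $T$ uniformly random forms on the whole group. All other cells are single rows, and their parameters satisfy $\sum_jv_j^{1/4}\le\sqrt{m_0}/60$.
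\end{lemma}

\begin{IEEEproof}
Put $d_m=z_0(mm_0)^{1/4}$ and $r(m)=\lfloor mH-d_m\rfloor^+$. We use the dyadic intervals of the group whose length $m$ satisfies $m\ge d_m$. The shortest of them have $m\le2d_m$.

To each such interval $I$ we attach uniformly random forms supported on $I$, of two kinds. The number of \emph{early} rows is chosen so that $I$ and its subintervals have $r(m)$ early rows in all. This is possible because $d_m\le2d_{m/2}$ gives $r(m)\ge2r(m/2)$. The number of \emph{late} rows is $\lceil2d_m\rceil$. We list the early rows by increasing length of the interval, then the late rows by decreasing length, and finally the coordinates, which we attach to the shortest intervals. Each interval has $O(d_m)$ rows attached to it. The late rows of the whole group form the wide symbol.

The information $-\log q(U)$ of one bit has a uniformly bounded exponential moment. By Bernstein's inequality, the information $\imath$ of $I$ deviates from $mH$ by more than $d_m/2$ with probability at most $2\exp(-cd_m^2/m)$. Write $\epsilon_m$ for any bound of the form $C\exp(-cz_0^2\sqrt{m_0/m})$. This probability is such a bound, and so is $2^{-d_m/4}$.

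By Lemma~\ref{lem:hash}(a), the early rows of $I$ are within distance $\epsilon_m$ of uniform, given the side information and the early rows of its proper subintervals. Summing over subintervals, all $r(m)$ early rows inside $I$ are jointly within $\epsilon_m$ of uniform. Earlier rows outside $I$ are independent of them. Hence each early row of $I$ has $B\le\epsilon_m$.

It also follows that, except with probability $\epsilon_m$, the value of these $r(m)$ rows has probability at most $2^{1-r(m)}$. The information of $I$ given these rows is then at most $\imath-r(m)+1$, which is at most $\frac32d_m+2$ except with probability $\epsilon_m$. By Lemma~\ref{lem:hash}(b), the late rows of $I$ now determine $I$ except with probability $\epsilon_m$. Since $Z\le2\sqrt{\E p}$, every subsequent row supported on $I$ has $Z\le\epsilon_m$. Writing $m=2^{-i}m_0$, we obtain
\[
\sum_jv_j^{1/4}\le Cz_0\sqrt{m_0}\sum_{i\ge0}2^{3i/4}\exp(-cz_0^22^{i/2})\le\sqrt{m_0}/60
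\]
for $z_0$ large.

Posteriors are computed by dynamic programming on the dyadic tree. The state at $I$ is the contribution of $I$ to the rows attached to $I$ and its ancestors. It has $O(\sum_md_m)=O(L)$ bits.
\end{IEEEproof}

\subsection{The Staircase Kernel}

{\bf Design of the Scheme.} Take a group of $m_1$ wide symbols. Arrange their bits in \emph{layers} $x_1,\dots,x_{2T}\in\F_2^{m_1}$, placing bit $a$ of symbol $i$ at position $i$ of layer $a+(i\bmod T)$. Empty positions are zero. Apply $m_1+2\lambda$ uniformly random forms to each layer, and assign row $k$ of layer $a$ to the \emph{slot} $k+6\lambda a$. One final slot contains the coordinates of all the layers. There are at most $15\lambda T$ slots, and they are processed in order.

Given the side information and $x_1,\dots,x_{a-1}$, the layer $x_a$ has a product distribution $\pi_a$, with crossovers $p_{a,i}$. Put
\[
H_a=\sum_ih(p_{a,i}),\qquad S_a=\sum_i\sigma(p_{a,i}),\qquad J_a=-\log\pi_a(x_a).
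\]
Each of these is a sum of $m_1$ independent terms. Every shift occurs at most $\lceil m_1/T\rceil$ times. By Lemma~\ref{lem:soft}, both $S_a$ and $\sum_i|h(p_{a+1,i})-h(p_{a,i})|$ therefore have mean at most $C\lambda/C_0$.

The centered information $\xi$ of a bit with crossover $p$ satisfies $\E2^{\pm\xi/4}\le1+C\sigma(p)$. Indeed, $\E\,\xi^22^{|\xi|/4}$ is $O(\sqrt p)$ for $p\le1/4$ and $O((1-2p)^2)$ otherwise. For $C_0$ large, Chernoff bounds give
\begin{equation}\label{eq:good}
\PP\bigl(S_a>\lambda\ \text{ or }\ |H_{a+1}-H_a|>\lambda\ \text{ or }\ |J_a-H_a|>\lambda\bigr)\le4\cdot2^{-\lambda/5},
\end{equation}
and also $|\E H_{a+1}-\E H_a|\le\lambda$.

Call row $(a,k)$ \emph{central} if $|k-\E H_a|\le z_1\sqrt{m_1}$. Within a slot, $k-\E H_a$ decreases by at least $5\lambda$ when $a$ increases by one. So a slot has at most $2z_1s/5+1\le w$ central rows. They form one cell. Every other row is a cell by itself.

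{\bf Prediction.} We replace the true posteriors by efficiently computable predictions. Suppose that estimates $\hat x_1,\dots,\hat x_{a-1}$ are available, and compute $\pi_a$ from them. If they are impossible, or if $S_a>\lambda$, use the uniform distribution instead. Let $K_a$ be the integer part of the entropy of the resulting distribution. The rules for layer $a$ are as follows.
\begin{itemize}
\item Rows $k\le K_a-2\lambda$ are predicted to be uniform.
\item Rows $K_a-2\lambda<k\le K_a+2\lambda$ are predicted from the preceding rows of the layer by Lemma~\ref{lem:infer}.
\item Given the first $K_a+2\lambda$ rows, estimate each coordinate of $x_a$ by Lemma~\ref{lem:infer} and round, obtaining $\hat x_a$. The remaining rows and the coordinates are predicted with certainty from $\hat x_a$.
\end{itemize}
Sampling layer by layer from these predictions defines a distribution $Q$ of the row values. When we proceed slot by slot, we use the same rules, except that a row of layer $a$ is predicted to be uniform while some $\hat x_{a'}$ with $a'<a$ cannot yet be computed from earlier slots. This defines a distribution $\hat P$, under which the rows of a slot are independent given the earlier slots. Let $P$ be the true distribution. All three are understood jointly with the side information and the forms.

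\begin{lemma}\label{lem:stair}
The distance between $P$ and $\hat P$ is at most $\tau$. Under $\hat P$, the predicted crossover of a noncentral row $(a,k)$ has
\[
v\le\exp\bigl(-(k-\E H_a)^2/(2m_1)\bigr)+2\tau .
\]
\end{lemma}

\begin{IEEEproof}
Couple $P$ and $Q$ layer by layer, as long as all estimates are correct and $S_a\le\lambda$. The first rule costs at most $\PP(J_a<H_a-\lambda)+2^{-\lambda/2}$, by Lemma~\ref{lem:hash}(a). The second costs at most $4\lambda\cdot2^{1-\lambda}$, by Lemma~\ref{lem:infer}. By Lemmas~\ref{lem:hash}(b) and~\ref{lem:infer}, the event $\hat x_a\ne x_a$ costs at most $Cm_1(\PP(J_a>H_a+\lambda)+2^{-\lambda})$. In view of \eqref{eq:good}, except with probability $\lambda^{O(1)}2^{-\lambda/5}\le\tau/2$, the two samples agree, all estimates are correct, and
\begin{equation}\label{eq:lip}
K_{a+1}\ge K_a-\lambda-1\qquad\text{for all }a.
\end{equation}

Consider row values that satisfy \eqref{eq:lip}. If $a'<a$ and $k>K_a-2\lambda$, then $k+6\lambda a>K_{a'}+2\lambda+6\lambda a'$. So every estimate is available before it is needed, and $\hat P$ and $Q$ give these values the same probability. This proves the first claim.

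On the event above, the predicted crossover is $1/2$ if $H_a\ge k+2\lambda+1$, and it is $0$ if $H_a<k-2\lambda$. A noncentral row has $|k-\E H_a|/2\ge3\lambda$. Hoeffding's inequality for $H_a$ now bounds $B$ when $k<\E H_a$, and $Z$ when $k>\E H_a$.
\end{IEEEproof}

The mean entropies of the predictions add up to the conditional entropy of $\hat P$. By Lemma~\ref{lem:stair} and Fano's inequality, this differs from the entropy of the group by at most $\tau L^{O(1)}$.

\subsection{Pooling}

Consider a cell with $r\le w$ rows, over $g$ groups of the staircase kernel. The crossovers within a cell are correlated, so its $rg$ bits do not form an i.i.d.\ source. The next lemma repairs this. We use the fact that flipping a predicted value at random raises its crossover to any desired value up to $1/2$.

\begin{lemma}\label{lem:pool}
Let $t'\ge1$. Put $\eta=\sqrt{t'/g}$ if $r>1$, and $\eta=0$ if $r=1$. Let $\hat p$ be the predicted crossover, under $\hat P$, of a uniformly chosen row of the cell. In each of the following two cases there is a binary source whose $H,Z,B$ are within $O(\eta+\sqrt\nu)$ of those of $\hat p$, and which has the stated property.

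(a) A compressor for $rg$ copies of it, with failure probability $\epsilon$, compresses the cell. Under $P$, and given the correct earlier slots, the failure probability is at most $(1+\nu)^g(\epsilon+Ce^{-t'})$.

(b) A shaper for $rg$ copies of it, with failure probability $\epsilon$ and factor $\Gamma$, generates the cell with factor $\Gamma$ relative to the predictions. Under $\hat P$, the failure probability is at most $\epsilon+Ce^{-t'}$.

The additional complexity is $g2^{O(L)}$.
\end{lemma}

\begin{IEEEproof}
Add shared uniform bits to the cell and to the predicted values. This makes the predicted values uniform and independent of the crossovers and of the prediction errors.

(a) By random flips, the decoder raises each crossover to a positive multiple of $\nu$. Let $\mathbf p$ be the resulting vector of crossovers in one group. Under $\hat P$, the errors given $\mathbf p$ have a product distribution $\Pi_{\mathbf p}$, whose atoms all have mass at least $\nu^w$. Under $P$, their conditional distribution has mean $\ell_1$ distance at most $4\tau$ from $\Pi_{\mathbf p}$. Call $\mathbf p$ bad if this distance exceeds $\nu^{w+1}$. The bad vectors have total probability at most $\nu$, and they are stored in a table. On a bad vector, the decoder randomizes its predicted values completely and sets all crossovers to $1/2$. The conditional distribution of the errors is now at most $(1+\nu)\Pi_{\mathbf p}$ pointwise. At the price of a factor $(1+\nu)^g$, we may therefore assume that it equals $\Pi_{\mathbf p}$. This settles $r=1$.

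For $r>1$, let $F$ be the average of the distribution functions of the $r$ crossovers. The new source has distribution function $(F-2\eta)^+$ below $1/2$. The decoder draws $rg$ independent crossovers from it. By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart}, an empirical distribution function of at least $g$ independent samples is uniformly within $\eta$ of its mean, except with probability $2e^{-2t'}$. Apply this to each of the $r$ rows and to the new sample. Except with probability $Ce^{-t'}$, the sorted new crossovers are at least as large as the sorted old ones. The decoder matches them by rank and flips accordingly. After a shared uniform permutation of the $rg$ positions, the distribution of the result on this event is bounded by that of $rg$ independent copies of the new source. The compressor hashes the permuted bits.

(b) Round the crossovers down to multiples of $\nu$, and let $F$ be their average distribution function under $\hat P$. The new source has distribution function $\min(1,F+2\eta)$ on $[0,1/2]$. For $r>1$, match by rank and permute as in (a), failing unless every new crossover is at most its partner. Flip each predicted value at random, so that this flip combined with an error at the new crossover has the originally predicted probability. Run the given shaper on the flipped values and the new crossovers. Averaging \eqref{eq:factor} over the flips proves the claim.
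\end{IEEEproof}

The shaper thus produces row values whose distribution is bounded by a multiple of $\hat P^{\otimes g}$. It corrects each group by the usual rejection algorithm for a maximal coupling \cite{Thor}. Conditionally on the side information and the forms, it keeps the values $u$ with probability $\min(1,P(u)/\hat P(u))$. Otherwise it makes up to $1/\nu$ trials, each of which draws $u'\sim P$ and accepts it with probability $(1-\hat P(u')/P(u'))^+$. If no trial succeeds, it outputs a fresh sample from $P$.

If $\theta$ is the conditional distance between $P$ and $\hat P$, this procedure turns $\hat P$ into a distribution bounded by
\begin{equation}\label{eq:coupling}
\min(P,\hat P)+(P-\hat P)^++\theta(1-\theta)^{1/\nu}P\le(1+\nu)P .
\end{equation}
Under $\hat P$, each group is replaced independently with probability at most $\tau$. The positions and the original values of the replaced groups go into the patch, so the reader can undo the replacements.

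\subsection{Proof of Theorem~\ref{th:prim}}

{\bf Design of the Scheme.} A node of the recursion is a binary source with a length $n'\le n$. Define its weight by
\[
\varphi=\sqrt{n'/t}\;v^{1/4}.
\]
If $\varphi\le1$, the node is a leaf. Otherwise, if $v\le10^{-5}$, we apply Ar{\i}kan's step. In the remaining case we apply the main step: the dyadic kernel, then the staircase kernel on the wide symbols, and then Lemma~\ref{lem:pool} with $g=\lfloor n'/(m_0m_1)\rfloor$. A node has $L^{O(1)}$ children, each of at most half its length, so the depth is at most $L+1$. At depth $i$ we use $t'=t_i:=2t+C(i+1)\ln L$ with $C$ large. Since $t\ge\ln L$, we have $t_i=O((i+1)t)$.

\emph{The weights of the children of a node add up to at most $0.9\varphi$.} For Ar{\i}kan's step, \eqref{eq:arikan} gives the ratio $(2^{1/4}+v^{1/4})/\sqrt2<0.9$. For the main step, $0.9v^{1/4}>1/20$, so it suffices to show that $\sum_j\sqrt{n_j}\,v_j^{1/4}\le\sqrt{n'}/20$. There are three contributions.
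\begin{itemize}
\item The single rows of the dyadic kernel give at most $\sqrt{n'}/60$, by Lemma~\ref{lem:dyadic}.
\item By Lemmas~\ref{lem:stair} and~\ref{lem:pool}, the noncentral rows and the coordinates of the staircase give at most
\[
\sqrt g\,\bigl(CT\sqrt{m_1}\,e^{-z_1^2/8}+L^{O(1)}\nu^{1/8}\bigr)\le\bigl(Cz_0e^{-z_1^2/8}+o(1)\bigr)\sqrt{n'} .
\]
This is at most $\sqrt{n'}/60$ for $z_1$ large.
\item The central cells give at most $15\lambda T\sqrt{wg}\le45z_0\sqrt{z_1/s}\,\sqrt{n'}$. This is at most $\sqrt{n'}/60$ for $s$ large.
\end{itemize}

Hence the total weight at depth $i$ is $O(0.9^i\sqrt{n/t})$. This also bounds the number of internal nodes at depth $i$. We use this bound for $i>\sqrt L$ and the bound $L^{O(i)}$ for $i\le\sqrt L$. The total number of nodes is then at most
\begin{equation}\label{eq:nodes}
2^{-\sqrt L/10}\sqrt{n/t}.
\end{equation}

{\bf Leaves.} A leaf has $n'v\le t$. If $v=B$, the compressor stores all the bits, with loss $n'(1-H)\le t$. The shaper takes $n'$ message bits. At each position it outputs the message bit with probability $2p$, and the more likely value otherwise. The output has the correct distribution. The patch lists the positions where it differs from the message.

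If $v=Z$, the shaper samples directly, with loss $n'H\le t$. The compressor stores a syndrome that corrects $r=\lceil6t_i\rceil$ errors, or all the bits if $r\ge n'$. Here we use the fact that expander codes correct $r$ errors from $O(r\log(2n'/r))$ syndrome bits in time $n'(2n'/r)^{O(1)}$. This is the bit-flipping decoder of \cite{SS96}, applied to a random graph of left degree $O(\log(2n'/r))$ in which sets of size at most $2r$ expand by $7/8$ of the degree.

The numbers of errors, of patched positions, and of replaced groups at a node are sums of independent indicators with mean at most $t$. We declare a failure if one of them exceeds $6t_i$, which has probability at most $e^{-t_i}$. A list of this many positions takes $O(t_iL)$ bits.

{\bf Performance.} A main step at depth $i$ loses $O(15\lambda T\cdot wg\cdot\eta)=O(\sqrt{n't_i})$ bits through $\eta$. Since $v>10^{-5}$, this is $O(t\varphi\sqrt{i+1})$. These losses add up to
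\[
O\Bigl(\sqrt{nt}\sum_{i\ge0}0.9^i\sqrt{i+1}\Bigr)=O(\sqrt{nt}).
\]
The other losses come from leaves, leftover symbols, patches, $\tau$, and $\nu$. As $n\sqrt\nu\le t$, they amount to $tL^{O(1)}$ per node. By \eqref{eq:nodes}, they also add up to $O(\sqrt{nt})$.

Let $\Gamma$ be the product of all the factors $(1+\nu)^g$ from Lemma~\ref{lem:pool}(a) or from \eqref{eq:coupling}. By \eqref{eq:nodes}, $\Gamma\le\exp(2^{L/2}\nu n)\le\exp(t^2/n)\le e^t$. By induction on the tree, the shaper has factor $\Gamma$, and each of the two codes fails with probability at most
\[
\Gamma\sum_{\text{nodes}}L^{O(1)}e^{-t_i}\le e^{-t}.
\]
For the shaper, the induction uses that the input distribution of a child is bounded by its ideal distribution times the factors of the earlier children. Finally, each node is visited once and costs $n2^{O(L)}$ operations. This proves Theorem~\ref{th:prim}.\hfill$\blacksquare$

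\section{Codes for the Superposition Layer}\label{sec:sup}

{\bf Problem Statement.} Both receivers must recover $V^n$, and we cannot afford a separate hash for each. From now on $H_l=H(V|Y_l)$, with $H_1\ge H_2$, and implied constants may depend on the joint distribution. Let $n\ge t$ be as in Theorem~\ref{th:prim}.

\begin{proposition}\label{prop:two}
The following codes exist, with complexity as in Theorem~\ref{th:prim}.

(a) If $H_1>H_2$, there are a hash of $nH_2+O(\sqrt{nt})$ bits and a \emph{supplement} of $n(H_1-H_2)+O(\sqrt{nt})$ bits. Receiver 2 recovers $V^n$ from the hash, and receiver 1 from the hash and the supplement.

(b) Let $H_1=H_2$, and suppose that there are functions $A',A''$ of $V$ with $H(A'|Y_1)>H(A'|Y_2)$ and $H(A''|Y_1)<H(A''|Y_2)$. Then one hash of $nH_1+O(\sqrt{nt})$ bits serves both receivers.

(c) If $H_1=H_2$, one hash of $nH_1+O(n^{2/3}t^{1/3})$ bits serves both receivers.

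The failure probability is $O(\log(2n/t))e^{-t}$ in (a) and (b), and $O((n/t)^{1/3})e^{-t}$ in (c).
\end{proposition}

\begin{IEEEproof}
(a) Let $r=H_2/H_1$. Cut $V^n$ into blocks of lengths $n_j=\lfloor(1-r)r^{j-1}n\rfloor$, $j=1,\dots,k$, stopping before the length falls below $\sqrt{nt}$. Put the remaining $O(\sqrt{nt})$ symbols directly into the hash. Let $f_{l,j}$ be the hash of block $j$ for receiver $l$ given by Theorem~\ref{th:prim}. The supplement is $f_{1,1}$. The hash consists of $f_{2,k}$ and of the sums
\[
f_{2,j}\oplus f_{1,j+1}\qquad(j<k),
\]
where the shorter summand is padded with zeros. Receiver 1 decodes forward and receiver 2 backwards, each cancelling the hash of the block that it has just recovered. The lengths are as claimed because $H_1n_{j+1}=H_2n_j+O(1)$ and $\sum_j\sqrt{n_jt}=O(\sqrt{nt})$.

(b) Let $\gamma',\gamma''>0$ be the two entropy differences. Split the sequence into two parts of lengths $n',n''$ with $n'\gamma'=n''\gamma''+O(1)$. Apply (a) to $A'$ on the first part and, with the receivers exchanged, to $A''$ on the second. Store the two hashes and only the sum of the two supplements. Each receiver decodes one part without a supplement, computes the supplement of that part, and so obtains the other one. The length is $n'H(A'|Y_1)+n''H(A''|Y_1)+O(\sqrt{nt})$.

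Now regard $A'$ and $A''$ as side information on their respective parts. Since $H_1=H_2$, the remaining entropies of $V$ differ again by $\gamma'$ and $\gamma''$, with the signs reversed. Repeat the construction for $V$. By the chain rule, the total length is $nH_1+O(\sqrt{nt})$.

(c) Use the chain of (a) with $k=\lceil(n/t)^{1/3}\rceil$ nearly equal blocks, and include the supplement in the hash. The loss is $O(n/k+\sqrt{knt})$.
\end{IEEEproof}

Case (b) applies whenever $a_1=a_2>0$ and $V$ is not critical. Indeed, there is then an input distribution $q$ with $I_q(V;Y_1)>I_q(V;Y_2)$. Write $p_V=\alpha q+(1-\alpha)\tilde q$ with $\alpha>0$. Let $A'$ be a special symbol in the first component of this mixture, and let $A'=V$ in the second. Then $I(A';Y_l)=a_l-\alpha I_q(V;Y_l)$, so $H(A'|Y_1)>H(A'|Y_2)$. Construct $A''$ symmetrically, with $(A',A'')$ independent of all other variables given $V$. Replacing $V$ by $(V,A',A'')$ changes none of $a_l$, $b_l$, $\kappa$.

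\section{Codes for Marton's Region}\label{sec:marton}

The following theorem is our main result (compare with Theorem~\ref{th:old}).

\begin{theorem}[Optimal Order for MGP Region]\label{th:main}
There is an absolute constant $c$ with the following property. For every DM-BC, all auxiliary variables $V,V_1,V_2$, and every $\phi$, over finite alphabets, there is a constant $C$ such that the following holds for all $0<\delta<1/4$ and all triples $(R_0,R_1,R_2)$ in \eqref{eq:mgp}.

(a) Suppose that none of $V$, $(V,V_1)$, $(V,V_2)$ is critical, or that $R_0=0$ and $V$ is not critical. For every $N\ge C\delta^{-2}\log\log(1/\delta)$ there is a deterministic code of length $N$ with rates at least $R_i-\delta$, encoding and decoding complexity at most $CN\delta^{-c}$, and average error probability at most
\[
\exp(-\delta^2N/C).
\]

(b) Without any hypothesis, the same holds for $N\ge C\delta^{-3}\log(1/\delta)$, with error probability at most $\exp(-\delta^3N/C)$.
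\end{theorem}

In particular, part (a) covers the whole binning region of every DM-BC, and Marton's region whenever $I(V;Y_1)\ne I(V;Y_2)$.

{\bf Problem Statement.} It suffices to obtain gap $O(\delta)$ for all small $\delta$, and then to rescale $\delta$. In case (a) put $t=\delta^2N$ and $\Delta(n)=\sqrt{nt}$. In case (b) put $t=\delta^3N$ and $\Delta(n)=n^{2/3}t^{1/3}$. In both cases $\Delta(N)=\delta N$, and Theorem~\ref{th:prim} applies to every length $n\le N$.

We achieve each triple of Proposition~\ref{prop:corners} on any length $N'\le N$, with a loss of $O(\delta N)$ message bits and with $O(\delta N)$ additional channel uses. Reserving these channel uses and time-sharing on the rest then proves the theorem.

{\bf Design of the Scheme.} There are three layers, numbered $0,1,2$, which carry $V,V_1,V_2$. We generate $V$ first, and the other two in a chosen order. Let $G_i$ be the entropy of layer $i$ given the layers generated before it.

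Layer 0 is compressed by Proposition~\ref{prop:two}. Layer $l\in\{1,2\}$ is compressed by Theorem~\ref{th:prim} with side information $(V,Y_l)$. The supplement, if there is one, is appended either to the hash of layer 0 or to that of layer 1. Put $\chi=0$ in the first case and $\chi=d$ in the second. The hashes of the three layers have rates
\[
D_0=H_1-\chi,\qquad D_1=H(V_1|V,Y_1)+\chi,\qquad D_2=H(V_2|V,Y_2).
\]
Call layer $i$ \emph{active} if $G_i>D_i$. An inactive layer is sampled directly and is not hashed. If layer 0 is inactive, it is drawn from the shared randomness, so both receivers know it. We use $\chi>0$ only when layers 0 and 1 are active.

We show below that each active layer carries messages at rate $G_i-D_i$, where layer 0 reaches both receivers and layer $l$ reaches receiver $l$. This gives all the required triples.
\begin{itemize}
\item The order $V,V_1,V_2$ with $\chi=0$ gives $\mathbf r_1$.
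\item If $b_1-\kappa>d$, the order $V,V_2,V_1$ with $\chi=d$ gives $(a_2,\,b_1-\kappa-d,\,b_2)$. Converting common rate $d$ into private rate gives $\mathbf r_2$.
\item If $b_1-\kappa\le d$, put $W=(V,V_1)$ in layer 0, leave layer 1 empty, and append the supplement to the hash of layer 0. The common rate is $\min_lI(W;Y_l)\ge a_1$, and the rate of layer 2 is $I(V_2;Y_2|W)\ge b_2-\kappa$. Their sum is at least
\[
\min\bigl(a_1+b_1+b_2-\kappa,\ I(W,V_2;Y_2)\bigr)=a_1+b_1+b_2-\kappa,
\]
since $I(W,V_2;Y_2)\ge a_2+b_2$. This gives $\mathbf r_3$.
\item Putting $(V,V_1,V_2)$ in layer 2 and leaving the other layers empty gives $(0,0,a_2+b_2)$.
\end{itemize}
Under the hypothesis of part (a) of the theorem, the variable in layer 0 is never critical, so Proposition~\ref{prop:two}(c) is not needed.

{\bf Encoding.} Choose $\varrho\in(0,1)$ with $D_i\le\varrho G_i$ for all active layers. Use blocks of lengths $n_j=\lfloor(1-\varrho)\varrho^{j-1}N'\rfloor$, stopping before the length falls below $\delta N$. There are $O(\log(1/\delta))$ blocks, their total length is $N'-O(\delta N)$, and $\sum_j\Delta(n_j)=O(\delta N)$.

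The blocks are generated in order. In block $j$, an active layer $i$ is produced by the shaper of Theorem~\ref{th:prim}, with the earlier layers as side information. This shaper accepts at least $G_in_j-O(\Delta(n_j))$ bits. We fill them first with the hash of layer $i$ of block $j-1$, if $j>1$, and then with message bits. We add a fresh shared uniform string to the result. By the choice of $\varrho$, at most $O(\Delta(n_{j-1}))$ bits of the hash do not fit. The channel input is $\phi(V,V_1,V_2)$, applied symbol by symbol. The number of message bits in layer $i$ is at least
\[
(G_i-D_i)\sum_jn_j-O\Bigl(\sum_j\Delta(n_j)\Bigr)=(G_i-D_i)N'-O(\delta N).
\]

The bits that did not fit, the patches, and the hashes of the last block amount to $O(\delta N)$ bits. We send them to each receiver in turn. A receiver that has an active layer to decode has a channel of positive capacity, so repetition makes its bit error probability an arbitrarily small constant. Spielman's codes \cite{Sp96} have constant rate, correct a constant fraction of errors, and run in linear time. Thus $O(\delta N)$ channel uses suffice for error probability $e^{-\delta N}\le e^{-t}$.

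{\bf Decoding.} Each receiver proceeds backwards. Given the hashes of block $j$, receiver $l$ recovers layer 0 of that block and then layer $l$, if it is active. Using the patches, it reads from them the message bits and the hashes of block $j-1$.

{\bf Performance.} Because of the shared strings, the input of each shaper is uniform and independent of the past. This remains true given the messages and the randomness of the compressors. The product of the factors of all the shapers is at most
\[
\exp\Bigl(3\sum_jt^2/n_j\Bigr)=\exp\bigl(O(t\delta\log(1/\delta))\bigr)\le e^{t/4}.
\]
By \eqref{eq:factor}, as long as no shaper has failed, the distribution of the generated sequences is at most $e^{t/4}$ times the i.i.d.\ distribution. So every failure probability in Theorem~\ref{th:prim} and Proposition~\ref{prop:two} grows by at most this factor.

The total error probability is therefore $O(\log^2(1/\delta))e^{-3t/4}$ in case (a), and $O(\delta^{-1}\log(1/\delta))e^{-3t/4}$ in case (b). The assumed lower bounds on $N$ make it at most $e^{-t/2}$. Every primitive is used with $n/t\le\delta^{-3}$, so the complexity is $O(N)\delta^{-c}$. Finally, the error probability is an average over the shared randomness, and some fixed value of that randomness does at least as well. This proves Theorem~\ref{th:main}.\hfill$\blacksquare$

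\section{Conclusions}\label{sec:concl}

We have strengthened the theorem of \cite{MHSU} to arbitrary finite alphabets, complexity linear in the block length, and exponentially small error probability. Outside the critical case, the exponent has the optimal order $\delta^2$, while the complexity per symbol is polynomial in $1/\delta$.

The statement that one would like is that block length $O(\delta^{-2}\log(1/\varepsilon))$ suffices, with polynomial complexity, for every distribution and every $\varepsilon\le1/2$. We have not proved it in two situations. For $\varepsilon>1/\log(1/\delta)$, the union bound over the cells of the first levels costs a factor of up to $\log\log(1/\delta)$. In the critical case, our chain has blocks of equal length and costs a factor $1/\delta$. That case contains the problem of coding efficiently, at the optimal block length, for two channels of equal capacity of which one is more capable than the other.

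\end{document}
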